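# The magnetic Weyl law for a four-dimensional Schrödinger operator with a degenerating magnetic field: a shorter proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Ivrii's theorem that, for a four-dimensional magnetic field of Martinet–Roussarie type and an arbitrary positive potential, the magnetic Weyl formula holds with remainder $O(\mu^{-1/2}h^{-3}+\mu^2h^{-2})$ for all $1\le\mu\le\mathrm{const}\cdot h^{-1}$. The proof rests on one non-return estimate for coherent states, one polynomial canonical form, and one lattice point estimate.

## 0. Introduction

### 0.0. Preface

Let
$$A=\tfrac12\Big(\sum_{j,k}P_jg^{jk}(x)P_k-V(x)\Big),\qquad P_j=hD_j-\mu V_j(x),\tag{0.1}$$
be self-adjoint in a domain of $\mathbb R^4$. The coefficients are smooth and real, and $(g^{jk})$ is positive definite. Let $e(x,y,\tau)$ be the kernel of the spectral projector of $A$.

Ivrii [I1] found the asymptotics of $\int e(x,x,0)\psi\,dx$ near a generic degeneration of the field $F_{jk}=\partial_jV_k-\partial_kV_j$; see also the four-dimensional part of [I3]. The proof in [I1] builds on the two-dimensional theory [I2]. It uses a chain of canonical forms adapted to the degeneration, a separate microlocal partition in each zone, and iterated rescalings to evaluate the result.

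Here no canonical form is needed at the degeneration. There, a Tauberian argument is applied to each coherent state separately, and the problem reduces to ordinary differential equations. The rest of phase space is covered by small cells, in which the operator is a polynomial perturbation of a Landau Hamiltonian. No result of [I1, I2, I3] is used.

### 0.1. Assumptions, notations and results

Let $\pm if_1,\pm if_2$ be the eigenvalues of $g^{jl}F_{lk}$. We use only the following properties of fields of Martinet–Roussarie type [Ma, Rou]:

- There is a hypersurface $\Sigma$ near which $f_2\asymp1$ and $f_1\asymp\operatorname{dist}(x,\Sigma)$.
- On $\Sigma$, the angle between $\operatorname{Ker}F$ and $T\Sigma$ is $\asymp\operatorname{dist}(x,\Lambda)$, where $\Lambda\subset\Sigma$ is a curve.

With $\theta$ the Heaviside function and $g=\det(g^{jk})^{-1}$, put
$$\mathcal E^{\rm MW}(x,\tau)=\frac{\mu^2f_1f_2\sqrt g}{(2\pi h)^{2}}\sum_{m,n\ge0}\theta\big(2\tau+V-(2m+1)\mu hf_1-(2n+1)\mu hf_2\big).$$

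**Theorem 0.1** ([I1, Theorem 0.1]). *Let $F$ be of Martinet–Roussarie type, $V\ge\epsilon_0>0$, and $1\le\mu\le\mathrm{const}\cdot h^{-1}$. If $\psi\in C_0^\infty$ is supported close enough to $\Sigma$, then*
$$\Big|\int\big(e(x,x,0)-\mathcal E^{\rm MW}(x,0)\big)\psi(x)\,dx\Big|\le C\mu^{-1/2}h^{-3}+C\mu^2h^{-2}.\tag{0.2}$$

**Remark 0.2.** Theorems 0.3 and 0.5 of [I1] remove the term $\mu^2h^{-2}$ under extra hypotheses on $V/f_2$. The first of them follows from (0.2) when $\mu\le h^{-2/5}$. Beyond that, these refinements are not reproved here.

We may work in a small ball $\mathcal B$ centred on $\Sigma$. Choose a smooth orthonormal frame $e_1,\dots,e_4$ with $F=f\,e^1\wedge e^2+f_2\,e^3\wedge e^4$. Then $f$ is smooth, $|f|=f_1$, and $df\ne0$. Put
$$k_1=e_1+ie_2,\qquad k_2=e_3+ie_4,\qquad \zeta=df(k_1),\qquad \gamma=|f|,\qquad r=|\zeta|.$$
On $\Sigma$ we have $r\asymp\operatorname{dist}(x,\Lambda)$, so $d\zeta|_\Sigma$ has rank 2 along $\Lambda$. Hence
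$$\text{on each level surface of }f,\text{ the set }\{r\le t\}\text{ has measure }O(t^2).\tag{0.3}$$

We fix the parameters
$$\hbar=\mu h,\quad \kappa=\mu^{-1/2}+\mu\hbar,\quad \delta=10^{-3},\quad \nu=\max(\hbar,\mu^{-1})^\delta,\quad \sigma=\hbar^{0.45}.$$
The right side of (0.2) is $C\kappa h^{-3}$, and by the weighted AM–GM inequality
$$\kappa\ge\hbar^{1/3},\qquad\kappa\ge\mu^{1/2}\hbar^{2/3}.\tag{0.4}$$
The letters $c$ and $C$ denote small and large constants. We fix an even $\chi\in C_0^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$.

If $\hbar\ge c$, both terms in (0.2) are $O(h^{-4})$ and there is nothing to prove. So $\hbar$ is small. Bounded $\mu$ is treated in Section 4.4; until then $\mu$ is large, and so $\nu$ is small.

### 0.2. Plan of the paper

Section 1 studies non-return of coherent states, and Section 2 constructs the canonical form. Section 3 reduces the problem to lattice sums, which Section 4 evaluates.

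Several ideas are borrowed:

- The corrected coordinates, the time scales and the model dynamics near $\Sigma$ come from [I1, I2].
- Spectral measures of coherent states were studied in [PU]. For remainder estimates from non-recurrence, see [CG, S].
- The Lipschitz argument in Sections 1.5 and 3.2 is in the spirit of [Y].
- The canonical form is a Birkhoff form of the kind in [I1, RV, Mo].
- Weyl remainders bounded by the volume of a thin energy shell appear in [Zi].
- Section 4 uses van der Corput's method.

## 1. Dynamics

### 1.1. Tauberian argument

Put $p_j=\xi_j-\mu V_j$ and $a=\frac12(\sum g^{jk}p_jp_k-V)$. In the variables $(y,\xi)$ with $y=\mu x$, the operator $A$ is the $\hbar$-Weyl quantization of $a+O(h^2)$. For bounded $p$, the derivatives of $a$ of order at least 3 are $O(\mu^{-1})$. Time is not rescaled: $U(t)=e^{-itA/h}$, and a dot denotes the derivative along the Hamiltonian flow in $(x,\xi)$.

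A symbol is *admissible* if $|\partial^\alpha_{y,\xi}b|\le C_\alpha\sigma^{-|\alpha|}$. For this class we use the usual calculus, which gains $\hbar^{0.1}$, the sharp Gårding inequality, and invariance under changes of variables and gauge [DS, Zw]. *Negligible* means $O(\hbar^N)$ for every $N$, multiplied by $h^{-4}$ in traces. All test operators and states are cut off to $\mathcal B$.

Let $\theta_T$ be the function whose $h$-Fourier transform is $\chi(t/T)$ times that of $\theta(-\tau)$. Put $\omega_T(\tau)=\theta(-\tau)-\theta_T(\tau)$. This is a rapidly decreasing function of $T\tau/h$. Therefore
$$|\omega_T(\tau)|\le G_T(\tau):=G(T\tau/h)$$
for some Schwartz function $G$ with $\operatorname{supp}\hat G\subset[-1,1]$. Fix $T_0=c/\mu$ and write $\omega=\omega_{T_0}$.

We use three standard facts. They are applied on unit balls in $y$, on which the coefficients are uniformly smooth.

**(a)** *Ellipticity.* Local traces of $\theta(\tau-A)$ are $O(h^{-4}(1+\tau_+)^2)$. A cutoff to $|p|\le C$ can be inserted in local traces of $\omega(A)$ with negligible error.

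**(b)** *Smoothed Weyl formula* [R1, DS]. Zero is a regular value of $a$ and the subprincipal symbol vanishes, so
$$\operatorname{Tr}\psi\,\theta_{T_0}(A)=(2\pi h)^{-4}\int_{a<0}\psi\,dx\,dp+O(\hbar^2h^{-4}).$$

**(c)** *Coherent states* [R2, Zw]. Let $\Psi_{\mathbf z}$ be the normalized Gaussian state at $\mathbf z=(y,\xi)$. Modulo negligible terms:

- An admissible $b$ satisfies $b^{\rm w}=(2\pi h)^{-4}\int\tilde b\,\langle\cdot,\Psi_{\mathbf z}\rangle\Psi_{\mathbf z}\,dx\,dp$, with $\tilde b$ bounded and supported in $\operatorname{supp}b$.
- For $|t|\le T_0$, the state $U(t)\Psi_{\mathbf z}$ is a wave packet of width $\hbar^{1/2}$ centred on the trajectory of $\mathbf z$, with profile bounded in the Schwartz space.

Let $A_x$ be the operator with $g^{jk},F,V$ frozen at $x$. Its spectral function on the diagonal is the constant $\mathcal E^{\rm MW}(x,\tau)$. Applying (b) to both $A$ and $A_x$ reduces the theorem to
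$$\operatorname{Tr}\psi\,\omega(A)-\int\psi(x)\,\omega(A_x)(x,x)\,dx=O(\kappa h^{-3}).\tag{1.1}$$

Call $T\in[T_0,\kappa^{-1}]$ a *non-return time* of $\mathbf z$ if $\langle U(t)\Psi_{\mathbf z},\Psi_{\mathbf z}\rangle$ is negligible for $T_0/2\le t\le T$. Put $\mathcal D(\tau)=\hbar^{-1/2}\langle\hbar^{-1/2}\tau\rangle^{-100}$.

**Proposition 1.1.** *If $|a(\mathbf z)|\le\epsilon_0/4$, then $T_0$ is a non-return time. For any non-return time $T$, up to a negligible term,*
$$|\langle\omega(A)\Psi_{\mathbf z},\Psi_{\mathbf z}\rangle|\le ChT^{-1}\mathcal D(a(\mathbf z)).$$
*For the other points with $|p|\le C$, the left side is negligible.*

*Proof.* Put $K=\hbar^{-1/2}(A-a(\mathbf z))$. Each $K^n\Psi_{\mathbf z}$ is a wave packet of bounded norm, which gives the last claim.

Let $|a(\mathbf z)|\le\epsilon_0/4$, so that $|p|\ge c$. Put $t=h\hbar^{-1/2}t'$. For $|t|\le T_0$ the centre of the packet moves by $\asymp\hbar^{1/2}|t'|$. By (c), the function $\langle e^{-it'K}\Psi_{\mathbf z},\Psi_{\mathbf z}\rangle$ and its derivatives decay rapidly in $t'$ on this interval.

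The Fourier transform of $\omega-\omega_T$ is supported in $T_0/2\le|t|\le T$, so this part is negligible. Next, $|\omega_T|\le G_T$. In the Fourier integral for $\langle G_T(A)\Psi_{\mathbf z},\Psi_{\mathbf z}\rangle$ we may insert $\chi(t/T_0)$. What remains is $h\hbar^{-1/2}T^{-1}$ times the Fourier transform of a Schwartz function of $t'$, evaluated at $\hbar^{-1/2}a(\mathbf z)$. ∎

Define the *cost* of a set as $\int T(\mathbf z)^{-1}\mathcal D(a)\,dx\,dp$ over it. By (c), for admissible $b$ with bounded momenta, up to a negligible term,
$$|\operatorname{Tr}b^{\rm w}\omega(A)|\le Ch^{-3}\cdot\operatorname{cost}(\operatorname{supp}b).\tag{1.2}$$
All times below are understood as truncated to $[T_0,\kappa^{-1}]$. This adds $O(\kappa)$ to the total cost.

### 1.2. A criterion of non-return

**Proposition 1.2.** *Let $0<t\le\kappa^{-1}$. Let $B_1,\dots,B_n$ be real functions on an open set lying over $\mathcal B$ with $|p|\le C$, all vanishing at $\mathbf z$. Suppose that $\mathcal K=\{\max|B_i|\le1\}$ is compact. Suppose also that on $\mathcal K$ the $B_i$ obey the admissible bounds and*
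$$t|\dot B_i|\le\tfrac12,\qquad t\dot B_1\ge c_1>0.$$
*Then $\langle U(t)\Psi_{\mathbf z},\Psi_{\mathbf z}\rangle$ is negligible.*

*Proof.* For $0\le t'\le t$, consider the functions $c_1t'/t-B_1$ and $\pm B_i-t'/(2t)$. Call them $\Phi_j$. On $\mathcal K$ they do not increase along the flow.

Fix $0<\beta_0<\dots<\beta_{N+1}<c_1$. Take nonincreasing functions $\chi_l$ equal to 1 on $(-\infty,\beta_l]$ and to 0 on $[\beta_{l+1},\infty)$. Put $q_l=1-\prod_j\chi_l(\Phi_j)$, extended by 1 outside $\mathcal K$. These symbols are admissible, and $q_{l-1}=1$ on $\operatorname{supp}q_l$.

The symbol $d_l=t(\partial_{t'}q_l+\dot q_l)$ is bounded and nonpositive. Its derivatives obey the admissible bounds up to the factor $t\mu/\sigma\le\hbar^{-2}$. By interpolation between derivatives, $\hbar^{0.01}d_l$ is admissible. After multiplication by $t$, the higher terms of $\frac ih[A,q_l^{\rm w}]$ are $O(t\hbar^2\sigma^{-3})=O(\hbar^{0.3})$, by (0.4).

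Let $u=U(t')\Psi_{\mathbf z}$. Then $t\,\partial_{t'}\|q_l^{\rm w}u\|^2=\langle b^{\rm w}u,u\rangle$. Here $b$ is $2q_ld_l$ plus $\hbar^{0.09}$ times an admissible symbol, and it is supported in $\operatorname{supp}q_l$ modulo negligible terms. The Gårding inequality gives
$$t\,\partial_{t'}\|q_l^{\rm w}u\|^2\le C\hbar^{0.09}\|q_{l-1}^{\rm w}u\|^2+O(\hbar^\infty).$$
Initially $q_l^{\rm w}u$ is negligible. By induction, $\|q_N^{\rm w}u\|^2=O(\hbar^{0.09N})$. At $t'=t$ we have $q_N=1$ in the $c\sigma$-neighbourhood of $\mathbf z$, which proves the claim. ∎

### 1.3. Classical dynamics. Short times

Put $Z=\langle k_1,p\rangle$, $Z_2=\langle k_2,p\rangle$, $\rho=|Z|$ and $s=r\rho$. Then $2a=|Z|^2+|Z_2|^2-V$, and Hamilton's equations read
$$\dot x=\operatorname{Re}(\bar k_1Z+\bar k_2Z_2),\qquad\dot Z=-i\mu fZ+b_1,\qquad\dot Z_2=-i\mu f_2Z_2+b_2.$$
The $b_j$ are even quadratic polynomials in $p$ with smooth coefficients.

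In the rest of Section 1 and in Section 3.1, $x$ denotes the corrected position $x-\operatorname{Re}(i\bar k_2Z_2)/(\mu f_2)$. In the coordinates $(x,Z,Z_2)$,
$$\begin{aligned}\dot x&=\operatorname{Re}(\bar k_1Z)+O(\mu^{-1}),&\dot f&=\operatorname{Re}(\bar\zeta Z)+O(\mu^{-1}),\\ \dot Z&=-i\mu fZ+O(1),&\dot Z_2&=-i\mu f_2Z_2+O(1).\end{aligned}\tag{1.3}$$
The remainders obey the same bounds after differentiation.

Since $a$ is uniformly convex in $Z_2\in\mathbb R^2$, we have $\int\mathcal D(a)\,dZ_2\le C$. So if $T$ depends only on $(x,Z)$, the cost is at most $C\int T^{-1}dx\,dZ$.

In the next three propositions, $\gamma,r,\rho,s$ are the values at $\mathbf z$. A function used as one of the $B_i$ is understood to have its value at $\mathbf z$ subtracted. We always include $a/c$ among the $B_i$, which keeps $p$ bounded.

**Proposition 1.3.** *If $\rho\ge\sigma$, one can take $T^{-1}=C(\mu\gamma+(\mu\rho)^{1/2}+\rho^{-1})$.*

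*Proof.* Let $T_0/2\le t\le T$; if this interval is nonempty, then $\rho\gg\mu^{-1}$. Use the components of $x/(C\rho t)$ and $Z/(c\rho)$, with the first axis along $\operatorname{Re}(\bar k_1Z)$. On $\mathcal K$,
$$t|\dot Z|\le Ct\big(\mu(\gamma+\rho t)\rho+1\big)\ll\rho,$$
and $\dot x$ is close to a fixed vector of length $\asymp\rho$. All these functions vary at scale at least $c\rho$ in $(y,\xi)$. Proposition 1.2 applies. ∎

When $\mu s^3\ge1$ and $\rho\ge c\sigma$, it remains to treat the times
$$t\ge c\big(\mu\gamma+(\mu\rho)^{1/2}\big)^{-1}.\tag{1.4}$$

### 1.4. Outer zone

**Proposition 1.4.** *Suppose $\mu s^3\ge C$, $\gamma\le c\rho s$, $\mu\gamma^2\ge C_1s$ with $C_1$ large, and $\rho s^{3/2}\ge\sigma\mu\gamma^2$. Then one can take $T=c\mu\gamma^2$.*

*Proof.* Put $v=\rho s/(\mu\gamma^2)$. The hypotheses give $(\mu\gamma)^{-1}\ll v$ and $\mu\gamma s\gg1$. Work in the set where $|x-x(\mathbf z)|<cr$, and where $|Z|/\rho$ and $f/f(\mathbf z)$ lie in $(\frac12,2)$. We construct three slow functions.

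First, (1.3) gives
$$E:=\tfrac12\mu f^2+\operatorname{Im}(\bar\zeta Z),\qquad\dot E=O(1).\tag{1.5}$$

Second, up to $O(\mu^{-1})$, the derivative of $|Z|^2$ is a sum of monomials $m=b(x)Z^j\bar Z^{j'}Z_2^l\bar Z_2^{l'}$ of degree 1 or 3 with $j+j'\ge1$. Each satisfies $\dot m=-i\mu\varpi m+O(1)$, where $\varpi=(j-j')f+(l-l')f_2$.

- If $l\ne l'$, then $|\varpi|\asymp1$.
- If $l=l'$, then $j\ne j'$, so $|\varpi|\asymp\gamma$ and $\dot\varpi=O(s)$.

In both cases $m=\frac{d}{dt}\frac{im}{\mu\varpi}+O(v)$. Hence there is a real function $R=|Z|^2+O(\rho/(\mu\gamma))$ with $\dot R=O(v)$.

Third, put
$$Y=x-\frac{\operatorname{Re}(i\bar k_1Z)}{\mu f}+\frac{\operatorname{Re}(\bar k_1\bar\zeta Z^2)}{4\mu^2f^3}.$$
Differentiating by (1.3) gives
$$\dot Y=\frac{|Z|^2}{2\mu f^2}\operatorname{Re}(i\bar k_1\zeta)+v\cdot O\Big(\frac\gamma{\rho s}+\frac1{\mu\gamma s}+\frac s{\mu\gamma^2}\Big).$$
So $|\dot Y|\le Cv$ and $e\cdot\dot Y\ge cv$ for a fixed unit vector $e$.

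Apply Proposition 1.2 to
$$B_1=\frac{e\cdot Y}{Cvt},\qquad\frac Y{cr},\qquad\frac R{c\rho^2},\qquad\frac E{c\mu\gamma^2}.$$
The last three have time derivatives $O((\mu\gamma^2)^{-1})$. They confine $\mathcal K$ to our set, because
$$|Y-x|\ll r,\qquad|R-|Z|^2|\ll\rho^2,\qquad|E-\tfrac12\mu f^2|\ll\mu\gamma^2.$$
They vary at scale $\rho$. The function $B_1$ varies at scale $\min(\rho,\mu\gamma vt)$. By (1.4), $\mu\gamma t\ge cr^{1/2}$, so both scales are at least $cvs^{1/2}\ge c\sigma$. ∎

### 1.5. Inner zone

**Proposition 1.5.** *There is $E^*\in(-1,1)$ with the following property. Let $\mu s^3\ge C$ and $\mu\gamma^2\le C_1s$, and suppose*
$$\Delta:=|E/s-E^*|\ge C(\mu s^3)^{-1/2}+\sigma/s.$$
*Then one can take $T=cs$.*

*Proof.* (i) *Scaling.* Put $\varepsilon_1=(\mu s^3)^{-1/2}$ and
$$\mathsf t=t/s,\qquad\mathsf x=\frac{x-x(\mathbf z)}{\rho s},\qquad\mathsf f=(\mu/s)^{1/2}f,\qquad W=\bar\zeta Z/s.$$
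For $|\mathsf x|\le c$, with primes denoting $d/d\mathsf t$, equations (1.3) become
$$\mathsf x'=\operatorname{Re}(\bar{\mathsf k}W)+O(\varepsilon_1),\qquad\mathsf f'=\varepsilon_1^{-1}\operatorname{Re}W+O(\varepsilon_1),$$
$$W'=-i\varepsilon_1^{-1}\mathsf fW+O(1),\qquad Z_2'=-i\mu sf_2Z_2+O(1).$$
Here $\mathsf k=rk_1/\zeta$. This vector and the $O(1)$ terms are uniformly smooth in $(\mathsf x,W,Z_2)$. The variables
$$\mathbf B=(\mathsf x,|W|^2,\mathsf E,|Z_2|^2),\qquad\mathsf E=\tfrac12\mathsf f^2+\operatorname{Im}W,$$
satisfy $\mathbf B'=O(1)$.

Smooth functions of $(\mathsf x,\mathsf f,W,Z_2)$ vary at scale $\rho$ in $(y,\xi)$, and the derivatives of $\mathsf x$ carry an extra factor $\varepsilon_1$. By (1.4), $\mathsf t\ge c\varepsilon_1r^{1/2}$. Hence, on the sets where they are bounded, the functions
$$\Delta^{-1}\cdot(\text{smooth})\qquad\text{and}\qquad(\Delta\mathsf t)^{-1}\big(\mathsf x+\varepsilon_1\cdot\text{smooth}\big)\tag{1.6}$$
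vary at scale at least $c\Delta s\ge c\sigma$. So they are admissible.

(ii) *The pendulum.* With $W=-i|W|e^{i\vartheta}$, the fast system $\mathsf f'=\operatorname{Re}W$, $W'=-i\mathsf fW$ is a pendulum with energy $\mathsf E=\frac12\mathsf f^2-|W|\cos\vartheta$. On a level set of $(|W|,\mathsf E)$, every invariant probability measure gives $W$ the same mean $-i|W|\,\mathsf m(\mathsf E/|W|)$, where $\mathsf m$ is the mean of $\cos\vartheta$. For $|W|=1$ there are three cases.

- For $\mathsf E>1$, the weight $(\mathsf E+\cos\vartheta)^{-1/2}$ shows that $\mathsf m<0$.
- For $\mathsf E=1$, every orbit tends to $\vartheta=\pi$, so $\mathsf m=-1$.
- For $\mathsf E=2\alpha^2-1<1$, substitute $\sin\frac\vartheta2=\alpha\sin\varphi$. Then $\mathsf m=1-2\alpha^2\langle\sin^2\varphi\rangle$, where the average has weight $(1-\alpha^2\sin^2\varphi)^{-1/2}$. This average increases with $\alpha$ and tends to 1.

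Thus $\mathsf m$ has exactly one zero $E^*$, and this zero is simple.

(iii) *The case $\Delta\ge c$.* Let $W_L$ be the average of $W$ over time $L$ along the pendulum flow $\Phi_\tau$. By (ii), for large $L$ we have $|W_L+i\mathsf m|\le|\mathsf m|/10$ near the level set of $\mathbf z$. By compactness, finitely many values of $L$ suffice.

The difference $W-W_L$ is the derivative along the pendulum flow of
$$\Theta=-\int_0^L(1-\tau/L)\,W\circ\Phi_\tau\,d\tau.$$
So $\tilde{\mathsf x}=\mathsf x-\varepsilon_1\operatorname{Re}(\bar{\mathsf k}\Theta)$ satisfies $\tilde{\mathsf x}'=\operatorname{Re}(\bar{\mathsf k}W_L)+O(\varepsilon_1)$, and a fixed component of this vector is $\asymp1$. Apply Proposition 1.2 to that component of $\tilde{\mathsf x}/(C\mathsf t)$, together with $\mathbf B/c$.

(iv) *The case $\Delta\le c$.* Now the pendulum orbits are regular closed curves. Average $\mathbf B'$ first over $\arg Z_2$, and then over the pendulum angle. The first correction is $O((\mu s)^{-1})$ and leaves an error $O((\mu s\varepsilon_1)^{-1})=O(\varepsilon_1)$. The second correction and its error are $O(\varepsilon_1)$. We obtain
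$$\tilde{\mathbf B}=\mathbf B+\varepsilon_1\cdot\text{smooth},\qquad\tilde{\mathbf B}'=\mathbf v(\tilde{\mathbf B})+O(\varepsilon_1),$$
with $\mathbf v$ uniformly smooth. Let $\mathbf v_0$ be its value at $\mathbf z$. By (ii), the $\mathsf x$-part of $\mathbf v_0$ has length $\asymp\Delta$.

For $\mathsf t\le c$, put $\ell=\max(c\Delta,4|\mathbf v_0|\mathsf t)$ and include the components of $\tilde{\mathbf B}/\ell$ among the $B_i$. On $\mathcal K$ we have $|\tilde{\mathbf B}'-\mathbf v_0|\le C(\ell+\varepsilon_1)$.

- If $\ell=4|\mathbf v_0|\mathsf t$, this error is $\ll|\mathbf v_0|$. Take for $B_1$ the component of $\tilde{\mathbf B}/\ell$ along $\mathbf v_0$.
- If $\ell=c\Delta$, the error is $\ll\Delta$. Take for $B_1$ the component of $\tilde{\mathsf x}/(C\Delta\mathsf t)$ along the $\mathsf x$-part of $\mathbf v_0$.

By (1.6), Proposition 1.2 applies in both cases. ∎

## 2. Canonical form

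### 2.1. Cells

Write $\psi=\psi_*+\sum_\iota\psi_\iota$, where $\psi_*$ is supported in $\{\gamma\le C\hbar^{1/2}\}$. Each $\psi_\iota$ is smooth at the scale of its *cell*, a ball of radius $\nu\gamma$ about a point $x^0$ with $\gamma=\gamma(x^0)\ge\hbar^{1/2}$. The cells have bounded overlap and volumes $|\iota|\asymp(\nu\gamma)^4$.

Call a cell *main* if $\gamma\ge\gamma_0:=\hbar^{1/2}+\mu^{-3/5}$. For such a cell put
$$\varepsilon=\mu^{-1}\gamma^{-3/2},\qquad J=\min\Big(\frac C\gamma,\ \frac{J_0}{r+\gamma},\ \frac{\nu^{12}}{\varepsilon^2}\Big),\qquad T_1=\frac{c\mu\gamma^2\nu}J,\tag{2.1}$$
where $J_0=(\mu\kappa)^{1/2}\nu^2$. Then $J\gg1$ and $T_1\gg T_0$. By (0.3),
$$\sum_{\rm main}\frac{\gamma J|\iota|}{T_1}\le C\kappa\nu^3\int_{\gamma\ge c\gamma_0}\frac{dx}{\gamma(r+\gamma)^2}\le C\kappa\nu^3\log^2\gamma_0\le C\kappa.\tag{2.2}$$

### 2.2. Reduction

Choose linear coordinates in which $g^{jk}(x^0)=\delta_{jk}$ and
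$$F^0:=F(x^0)=\gamma\,dx_1\wedge dx_2+f_2^0\,dx_3\wedge dx_4.$$
One prime will refer to the first two coordinates and two primes to the last two.

In the variable $\mathsf y=(x-x^0)/\gamma$, the matrix of $F$ is $F^0+\gamma\,d\beta$ with $\beta=O(|\mathsf y|^2)$. For $|\mathsf y|\le c$, Moser's vector field $-\gamma(F^0+t\gamma\,d\beta)^{-1}\beta$ has primed part $O(|\mathsf y|^2)$ and double-primed part $O(\gamma|\mathsf y|^2)$. So a substitution
$$x=x^0+\gamma\varphi(\mathsf y),\qquad\varphi(\mathsf y)=\mathsf y+\big(O(|\mathsf y|^2),\,O(\gamma|\mathsf y|^2)\big),$$
makes the field equal to $F^0$. We implement it unitarily and choose a linear gauge.

Write the new kinetic momenta as $p'=\gamma^{1/2}z_1$ and $p''=(f_2^0)^{1/2}z_2$, with $z_j\in\mathbb R^2$. Introduce the guiding centre $X$ by
$$\mathsf y=X+\varepsilon\big(z_1^\perp,\ (\gamma/f_2^0)^{1/2}z_2^\perp\big).$$
The variables $X,z_1,z_2$ are linear coordinates on phase space and commute with one another. The Planck constants are $\hbar$ for each $z_j$, $\hbar\varepsilon^2$ for $X'$, and $\hbar\varepsilon^2\gamma/f_2^0$ for $X''$. The quantization $\hat I_j$ of $|z_j|^2$ has spectrum $(2\mathbb N_0+1)\hbar$.

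The old momenta are
$$(1+O(\mathsf y))p'+\gamma O(\mathsf y)p''\qquad\text{and}\qquad O(\mathsf y)p'+(1+\gamma O(\mathsf y))p''.$$
Hence the Weyl symbol of $A$ is
$$a_0+O(\mathsf y)\cdot\big(\gamma z_1z_1,\ \gamma^{1/2}z_1z_2,\ \gamma z_2z_2,\ \gamma\big)+O(\gamma\varepsilon^2\hbar^2),\tag{2.3}$$
where $2a_0=\gamma|z_1|^2+f_2^0|z_2|^2-V(x^0)$. All coefficients are uniformly smooth functions of $\mathsf y$.

The *box* is $\{|X|\le C\nu,\ |z|^2\le CJ\}$. A symbol on it is *regular of size $\lambda$* if it is $\lambda$ times a uniformly smooth function of $X/\nu$ and $z/J^{1/2}$. Since $\varepsilon^2J\le\nu^{12}$, the calculus of regular symbols gains $\hbar/J$. Functions of $x$ are evaluated at $X$ through $x=x^0+\gamma\varphi(X)$. Fix $M=10^6$.

**Proposition 2.1.** *There is a real, compactly supported regular symbol $S$ of size $J\nu$ such that $\mathcal U=\exp(iS^{\rm w}/\hbar)$ satisfies, microlocally in the box,*
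$$\mathcal U^*A\,\mathcal U=H(X,\hat I)^{\rm w}+O(J\nu^M),\qquad H=H_0+\gamma\varepsilon^2H_1,\tag{2.4}$$
*where*
$$2H_0=f_1(X)I_1+f_2(X)I_2-V(X).$$
*Here $H_1$ is a finite sum of monomials $X^\alpha\varepsilon^{2j}I^\beta$, $|\beta|\le j+2$, with bounded coefficients. The same holds classically, with $\mathcal U$ replaced by a canonical transformation and with a regular remainder.*

*Proof.* Consider polynomials with bounded coefficients whose monomials $X^\alpha\varepsilon^jz^\beta$ satisfy
$$|\beta|\le j+2,\qquad|\beta|\equiv j\pmod2.$$
Give such a monomial the degree $|\alpha|+j$. A polynomial of degree $d$ is regular of size $J\nu^d$. Let $\mathcal R_+$ and $\mathcal R_-$ be the polynomials even and odd in $z_2$, and put
$$\mathcal P=\gamma\mathcal R_++\gamma^{1/2}\mathcal R_-,\qquad\mathcal G=\mathcal R_++\gamma^{1/2}\mathcal R_-.$$

In $\mathsf y$, the variable $z_2$ occurs only with the factor $\gamma^{1/2}$. So Taylor expansion of (2.3) gives $a_0$, plus elements of $\mathcal P$ of degrees $1,\dots,M-1$, plus $O(J\nu^M)$.

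The Moyal bracket $\frac i\hbar[\cdot,\cdot]$ adds degrees, because each pair of $X$-derivatives brings a factor $\varepsilon^2$. It maps $\mathcal G\times\mathcal P$ into $\mathcal P$.

View $z_1,z_2$ as complex variables. The bracket with $a_0$ multiplies $z_1^j\bar z_1^{j'}z_2^l\bar z_2^{l'}$ by a number of modulus $|(j-j')\gamma+(l-l')f_2^0|$. We choose $\mathcal B$ so small that $(M+2)\gamma\le f_2^0/2$. Then this modulus is at least $c$ on monomials odd in $z_2$, and at least $\gamma$ unless $j=j'$ and $l=l'$.

So every element of $\mathcal P$ of degree less than $M$ is a polynomial in $X,\varepsilon,|z_1|^2,|z_2|^2$ plus the bracket of $a_0$ with an element of $\mathcal G$. By induction on the degree we obtain $S=S_1+\dots+S_{M-1}\in\mathcal G$ that removes all other monomials.

Cut off $S$ and the symbol of $A$ outside a larger box. Each bracket with $S$ gains a factor $\nu$. Taylor's formula for the conjugation therefore has remainder $O(J\nu^M)$ in norm.

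The surviving monomials are even in $z_2$, so they carry a factor $\gamma$. They are even in $z$, hence in $\varepsilon$. Their quantizations are polynomials in $\hat I$ of the same degree.

Finally, at $\varepsilon=0$ the variable $X$ is a parameter and $S$ is quadratic in $z$. The conjugation then preserves $V(X)$ and the symplectic eigenvalues $f_1(X),f_2(X)$ of the kinetic energy. So the part free of $\varepsilon$ is the Taylor polynomial of $H_0$.

For the classical statement, use Poisson brackets in the same argument. ∎

### 2.3. The energy surface

This subsection applies to $H$ in main cells, and to $H_0$ in all cells. Since $df\ne0$, we can take $u=f_1/(\gamma f_2)\asymp1$ as one of the coordinates $X$. It ranges over an interval of length $O(\nu)$. The other three coordinates are parameters. We have
$$2H=f_2(\gamma uI_1+I_2-V/f_2)+2\gamma\varepsilon^2H_1,$$
and the $X$-derivatives of $f_2$ and $V$ are $O(\gamma)$.

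If $\gamma I_1+I_2\ge C$, then $H\ge c(\gamma I_1+I_2)$. Otherwise, for a large constant $C_0$,
$$\partial_uH\asymp\gamma I_1,\qquad|\partial_u^jH|\le C_j\gamma I_1\qquad(I_1\ge C_0,\ j\ge1).\tag{2.5}$$
For bounded $I=I_1$ of either sign, and $\mathcal B$ small, the equation $H=0$ is equivalent to
$$I_2=\mathrm{const}+\gamma w(u,I)\asymp1,\qquad w=w_0(u)-uI+\varepsilon^2w_1(u,I).\tag{2.6}$$
Here $w_0$ and $w_1$ are uniformly smooth, and $w_1=0$ for $H_0$. The function $D=\partial_uw$ satisfies $\partial_ID=-1+O(\varepsilon^2)$. So it has a unique zero $I^*(u)$, which is uniformly smooth.

## 3. Estimates

For a main cell, let $Q_\iota$ be the quantization of the regular symbol $\psi_\iota\,\chi(|z_1|^2/J)\,\chi(|z_2|^2/J)$.

### 3.1. Outside the boxes

We have $\mu\nu\gamma\ge1$ and $\gamma J\ge\hbar^{1/2}$. So, after the momentum cutoff of (a), the operator $\psi-\sum Q_\iota$ has an admissible symbol in the original variables. On its support, either $\gamma\le C\gamma_0$, or $\rho^2\ge c\gamma J$ with $J$ equal to one of the last two terms in (2.1). So the support lies in
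$$\mathcal Z=\{\gamma\le C\Gamma\},\qquad\Gamma=\hbar^{1/2}+\mu^{-3/5}+\nu^{-3}(\rho/\mu)^{1/2}+\rho s/J_0.$$
The correction of $x$ by $O(\mu^{-1})$ does not affect this description.

**Proposition 3.1.** *The cost of $\mathcal Z$ is $O(\kappa)$. Hence $\operatorname{Tr}(\psi-\sum Q_\iota)\,\omega(A)=O(\kappa h^{-3})$.*

*Proof.* By (0.3), for fixed $f$ the set $\{s\le t\}$ has measure $O(t^2\log(2+1/t))$ in the remaining variables $(x,Z)$. In particular, $s^{-1}$ is integrable in these variables. Put $s_0=\kappa^{1/2}\nu^4$.

(i) *The part $s\le s_0$.* Here $\Gamma\le C\bar\Gamma$, where $\bar\Gamma=\hbar^{1/2}+\nu^{-3}\mu^{-1/2}$.

For $\rho\le\sigma$, take $T=T_0$. The cost is $O(\mu\sigma^2\bar\Gamma)=O(\kappa)$, by (0.4).

Elsewhere use Proposition 1.3. The term $\rho^{-1}$ exceeds $\mu\gamma$ only where $\mu\gamma\rho\le1$, and its integral over that set is $O(\mu^{-1}\log\mu)$. The other terms are $O(\mu\bar\Gamma)$. They cost at most
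$$C\mu\bar\Gamma^2\min(1,\kappa\nu^7)\le C(\mu\hbar+\nu^{-6})\min(1,\kappa\nu^7)\le C\kappa.$$

(ii) *The part $s\ge s_0$.* Here $C\ge\rho s\ge cs^2\ge c\kappa\nu^8$, and $\mu s^3\ge\mu^{1/4}\nu^{12}\gg1$. The four terms of $\Gamma$ satisfy the following bounds, up to constants.

| Term $\Gamma_i$ | $\Gamma_i/(\rho s)$ is at most | $\rho s/(\mu\Gamma_i^2)$ is at least |
|---|---|---|
| $\hbar^{1/2}$ | $\hbar^{1/6}\nu^{-8}$ | $\nu^8$ |
| $\mu^{-3/5}$ | $\mu^{-1/10}\nu^{-8}$ | $\kappa\nu^8$ |
| $\nu^{-3}(\rho/\mu)^{1/2}$ | $\mu^{-1/8}\nu^{-9}$ | $\kappa\nu^{14}$ |
| $\rho s/J_0$ | $\mu^{-1/4}\nu^{-2}$ | $\kappa\nu^4$ |

Hence $\gamma\ll\rho s$, and
$$\frac{\rho s^{3/2}}{\mu\gamma^2}\ge c\kappa^{5/4}\nu^{18}\ge c\hbar^{5/12+18\delta}\ge\sigma.$$

So Proposition 1.4 applies where $\mu\gamma^2\ge C_1s$. Integrating $T^{-1}$ in $f$ gives $O((\mu s)^{-1/2})$. The same bound holds for the points covered by Proposition 1.5, since $f$ ranges over an interval of length $O((s/\mu)^{1/2})$. These two sets cost $O(\mu^{-1/2})$.

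The remaining points have $\mu\gamma^2\le C_1s$ and $\Delta\le\Delta_0:=C(\mu s^3)^{-1/2}+\sigma/s$. The number $E^*$ is a regular value of $\frac12\mathsf f^2-\cos\vartheta$, and $\gamma\ll r$. So, with the other variables fixed, these points have measure $O((s/\mu)^{1/2}\Delta_0)$ in $(f,\arg Z)$. Proposition 1.3 gives $T^{-1}\le C\mu^{1/2}$. Their cost is at most
$$C\int s^{1/2}\Delta_0\le C(\mu^{-1/2}+\sigma)\le C\kappa.\qquad∎$$

### 3.2. Weak magnetic field

**Proposition 3.2.** *If $\hbar\le\mu^{-30}$, then $\operatorname{Tr}\psi\,\omega(A)=O(\kappa h^{-3})$.*

*Proof.* It remains to bound the cost of the boxes. Here $J\nu^M\le\mu^{-100}$. In the coordinates of the classical canonical form,
$$\dot I=O(\mu^{-90}),\qquad\dot X=\mathbf v(X,I)+O(\mu^{-90}),$$
where $\mathbf v$ is the Hamiltonian field of $H$ in $X$. We have
$$|\mathbf v|+|\nabla_X\mathbf v|\le\frac{CJ}{\mu\gamma^2},\qquad|\nabla_I\mathbf v|\le C\mu,\qquad|\mathbf v|\ge c\mu\varepsilon^2\gamma|\nabla_XH|.$$

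Suppose $|\nabla_XH|\ge\gamma\mu^{-2}$ at $\mathbf z$, and put $\mathbf v_0=\mathbf v(\mathbf z)$. Then $|\mathbf v_0|\ge c\mu^{-3}$. For $T_0/2\le t\le T_1$, use the components of $X/(4|\mathbf v_0|t)$ and $\mu^{10}I$, with the first axis along $\mathbf v_0$. On $\mathcal K$ we have $|\dot X-\mathbf v_0|\ll|\mathbf v_0|$. These functions vary at scale at least $\mu^{-12}\ge\sigma$. Proposition 1.2 gives $T=T_1$, and the total cost is $O(\kappa)$ by (2.2).

For the other points we may assume $|a|\le\mu^{-3}$. Then (2.5) and (2.6) force $|I_1-I^*|\le C\mu^{-2}$ and $I_2\asymp1$. Take $T=T_0$ and integrate $\mathcal D(a)$ in $I_2$. The cost is $O(\mu^{-1}\gamma|\iota|)$ for each cell. ∎

### 3.3. Strong magnetic field

**Lemma 3.3.** *Let $\mathsf H$ be real and bounded with all derivatives on $\mathbb R^4$, and let $q\in C_0^\infty$. For the $\mathsf h$-Weyl quantization and $|\tau|\le c$,*
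$$\operatorname{Tr}q^{\rm w}e^{-i\tau\mathsf H^{\rm w}/\mathsf h}=(2\pi\mathsf h)^{-2}\int e^{-i\tau\mathsf H(X)/\mathsf h}\,\tilde q(\tau,X)\,dX+O(\mathsf h^\infty).$$
*The amplitude $\tilde q$ is bounded with all derivatives and supported near $\operatorname{supp}q$, and $\tilde q(0,\cdot)=q+O(\mathsf h)$. The estimates are uniform per unit volume.*

*Proof.* Write $X=(x,\xi)$. The short-time parametrix [DS, Chapter 10] gives this formula with the phase $\Phi-x\xi$ in place of $-\tau\mathsf H$, where
$$\partial_\tau\Phi=-\mathsf H(x,\partial_x\Phi),\qquad\Phi|_{\tau=0}=x\xi.$$

Along a short trajectory, the values of $\nabla\mathsf H$ differ by smooth invertible matrix factors. Hence $\partial_x\Phi-\xi=\tau L_1\nabla\mathsf H(X)$, and so
$$\Phi-x\xi=-\tau\big(\mathsf H+\tau\langle L_2\nabla\mathsf H,\nabla\mathsf H\rangle\big),$$
with smooth matrices $L_1,L_2$.

The bracket equals $\mathsf H(X+\tau L\nabla\mathsf H)$ if $L+\tau L^{\rm t}RL=L_2$, where $R$ is the matrix of the second-order Taylor remainder. The implicit function theorem solves this equation for small $\tau$. Now change variables to $X+\tau L\nabla\mathsf H$. ∎

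With $I$ running over $(2\mathbb N_0+1)^2\hbar$, put
$$\mathcal L(H,q)=\sum_I\int q\,\omega(H)\,dX,\qquad\mathcal M(\eta)=\sum_{|I|\le CJ}\int_{|X|\le C\nu}\langle H/\eta\rangle^{-100}\,dX,$$
$$n_\iota=(2\pi h)^{-2}\mu^2\gamma^5f_2^0.$$
Note that $n_\iota\nu^4\asymp\mu^2h^{-2}\gamma|\iota|$. The form $f_1f_2\sqrt g\,dx$ is the Liouville form of $F$, so in every cell
$$\int\psi_\iota\,\omega(A_x)(x,x)\,dx=n_\iota\mathcal L(H_0,\psi_\iota).\tag{3.1}$$

**Proposition 3.4.** *Let $\hbar\ge\mu^{-30}$. For a main cell, put $T=\min(T_1,(\mu\hbar)^{-1})$ and $\eta=h/T$. Then*
$$\big|\operatorname{Tr}Q_\iota\omega(A)-n_\iota\mathcal L(H,q)\big|\le Cn_\iota\Big(\mathcal M(\eta)+\frac\eta\hbar\mathcal M(\hbar)\Big)+C\mu^2h^{-2}|\iota|.$$
*Here $q$ is a uniformly smooth, compactly supported function of $(X/\nu,I/J)$. For bounded $I$, it equals $\psi_\iota+O(\nu^5)$ in this class.*

*Proof.* Let $\tilde Q$ quantize a real regular cutoff equal to 1 on the support of the symbol of $Q_\iota$. Up to a negligible term,
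$$|\operatorname{Tr}Q_\iota\omega_T(A)|\le C\operatorname{Tr}\tilde QG_T(A)\tilde Q.$$
So it suffices to compute traces of $(\omega-\omega_T)(A)$ and $G_T(A)$. These involve only times $|t|\le T$.

Extend $H-H|_{X=0}$ by a cutoff in $X$. For each $I$, Lemma 3.3 applies in the variable $X/\nu$ with
$$\mathsf H=\frac{H-H|_{X=0}}{\gamma J\nu},\qquad\mathsf h=\frac{\hbar\varepsilon^2}{\nu^2},\qquad\tau=\frac{ct}{T_1}.$$
To equalize the two Planck constants we stretch $X_4$, which only improves the derivative bounds.

The model evolution preserves $\hat I$ and, by Egorov's theorem, moves $X$ by $O(c\nu)$. So it stays in the box. We have $\nu^M\le\hbar^{10}$, $T/h\le\hbar^{-2}$ and $J\le C\hbar^{-1/2}$. By (2.4) and Duhamel's formula, $A$ can be replaced by the model, with an error $O(\hbar^2h^{-4}|\iota|)$ in the traces.

The operator $\mathcal U^*Q_\iota\mathcal U$ has a regular symbol, up to $O(\nu^M)$. Only its diagonal blocks in the Hermite basis enter the trace, and these come from its average over $\arg z_1$ and $\arg z_2$. By Whitney's theorem and the functional calculus for $\hat I$, the blocks are $q(X,I)^{\rm w}$ with $q$ in the stated class. For bounded $I$ we have $q=\psi_\iota+O(\nu^5)$. Indeed, $\mathsf y-X=O(\nu^6)$, and the bracket of $S$ with $\psi_\iota(X)$ is $O(\nu^{11})$.

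Apply Lemma 3.3 to each block. The trace of $G_T$ is $O(n_\iota\mathcal M(\eta))$. The Fourier transform of $\omega-\omega_T$ is a constant times $(\chi(t/T)-\chi(t/T_0))/t$. Write $\tilde q=q+O(\mathsf h)+\tau\tilde q_1$.

- The term $q$ gives $n_\iota\mathcal L(H,q)+O(n_\iota\mathcal M(\eta))$.
- The term $O(\mathsf h)$ is within the stated error, because $\mathsf h\le\eta/(\gamma J\nu)\le\eta/\hbar$.
- In the last term, $\tau$ cancels $1/t$. Integration by parts in $t$ bounds it by $Cn_\iota T_1^{-1}\big(T\mathcal M(\eta)+T_0\mathcal M(\hbar)\big)$, and $T_0/T_1\le C\eta/\hbar$. ∎

## 4. Calculations

### 4.1. Reduction to a sawtooth sum

We integrate in $u$ first. The other three variables contribute a factor $O(\nu^3)$. Note that $\gamma\nu\ge\hbar^{0.501}$.

Terms with $\gamma I_1+I_2\ge C$ are negligible. In the other terms with $I_1\ge C_0$, use (2.5) to take $H$ as the variable of integration. The amplitude then varies at scale $\gamma I_1\nu$, whereas $\omega$ has scale $\hbar$ and vanishing moments. So these terms are negligible in $\mathcal L$.

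In $\mathcal M(\eta)$, with $\eta\le C\hbar$, each such term contributes $O(\eta/(\gamma I_1))$. For each $I_1$, only $O(\gamma I_1\nu/\hbar)$ values of $I_2$ matter. So their total is
$$O(\nu^4J\eta\hbar^{-2}).\tag{4.1}$$

We may therefore cut off smoothly to bounded $I=I_1=(2m+1)\hbar$. Write (2.6) as $I_2=(2\phi+1)\hbar$, so that
$$\phi=\mathrm{const}+\gamma w/(2\hbar).$$
In the sum over $I_2$, freeze the amplitude and linearize $H$ at this value. The jump of $\omega$ does not move, so the error is $O(\hbar)$. Poisson summation, with $\mu T_0$ small, turns the sum into the amplitude times
$$\operatorname{saw}\phi=\tfrac12-\{\phi\}=\sum_{k\ge1}\frac{\sin2\pi k\phi}{\pi k}.$$
Thus, up to $O(\nu^4)$, the quantity $\mathcal L$ is the integral over the three parameters of
$$\mathcal S=\sum_{m\ge0}\int b(u,I)\operatorname{saw}\phi\,du.\tag{4.2}$$
Here $b$ is supported in $|I|\le C$, and $|\partial_u^i\partial_I^jb|\le C\nu^{-i}$.

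### 4.2. Harmonics

For $k\ge1$, put
$$\mathcal S_k(b)=\sum_{m\in\mathbb Z}\int b\,e^{2\pi ik\phi}\,du,\qquad\lambda_k=\Big(\frac\hbar{k\gamma}\Big)^{1/2}\le\nu,\qquad\nu_k=\nu+\frac1{k\gamma}.$$
A subscript 0 on $\phi$ or $D$ refers to $H_0$. For $\hbar\le d\le1$, define
$$b_d=b\cdot1_{I>0}\big(1-\chi(I/d)\big)\big(1-\chi(D'/d)\big).$$
Here $D'=D$; if $\varepsilon^2\ll d$, we also allow $D'=D_0$.

**Lemma 4.1.** *For $0<\beta\le1$,*
$$|\mathcal S_k(b)|\le C\nu_k,\qquad|\mathcal S_k(b_d)|\le C_\beta\,\nu_k(\lambda_k/d)^\beta.$$

*Proof.* We begin with a window estimate. Let $\beta_m(u)$ be bounded and, for each $u$, supported on $O(\lambda/\hbar)$ consecutive integers. Suppose its first and second differences have $\ell^1$ norms $O(1)$ and $O(\hbar/d)$. With $\|\cdot\|$ the distance to $\mathbb Z$, summation by parts gives
$$\Big|\sum_m\beta_me^{2\pi im\vartheta}\Big|\le C\min\Big(\frac\lambda\hbar,\ \frac1{\|\vartheta\|},\ \frac\hbar{d\|\vartheta\|^2}\Big).$$
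If $\vartheta=\vartheta(u)$ and $|\vartheta'|\asymp k\gamma$, it follows that
$$\int\Big|\sum_m\beta_me^{2\pi im\vartheta}\Big|\,du\le C\nu_k\log(2+\lambda/d).\tag{4.3}$$

Now decompose $b_d$ smoothly into dyadic pieces $|D|\asymp\lambda\ge cd$. For $\lambda\ge\lambda_k$, integrate by parts $N$ times in $u$. Each step gains
$$\frac{\lambda_k^2}{\lambda\min(\lambda,\nu)}\le\frac{\lambda_k}\lambda.$$

For fixed $u$, a piece is supported in $|I-I^*(u)|\le C\lambda$. Linearize the phase in $m$ at $I^*(u)$. The frequency is $\vartheta=k\gamma\,\partial_Iw(u,I^*(u))$, and $|\vartheta'|\asymp k\gamma$ by (2.6). The nonlinear part of the phase is $O(\lambda_k^{-2}(I-I^*)^2)$. Absorbing it in the amplitude loses at most a fixed power of $1+\lambda/\lambda_k$.

So, by (4.3), the piece contributes at most
$$C\nu_k\min(1,\lambda_k/\lambda)^2\log(2+\lambda/d).$$
Summing over $\lambda$ gives the second bound.

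For the first bound, use one central piece $|D|\le\max(\lambda_k,\hbar)$ and dyadic pieces outside it. There is no boundary cutoff, so (4.3) applies with $d=\lambda$. If $\lambda_k<\hbar$, the central piece has $O(1)$ terms for each $u$ and is trivially $O(\nu)$. ∎

We shall use the Poisson kernel
$$P_K(\phi)=K^{-1}\sum_{k\in\mathbb Z}e^{-|k|/K}e^{2\pi ik\phi}\ge c\langle K\|\phi\|\rangle^{-2},\qquad K\ge c.$$

**Corollary 4.2.** *(i) If $\hbar^2\le\eta\le C\hbar$, then $\mathcal M(\eta)\le C\nu^4J\eta\hbar^{-2}$.*

*(ii) For $H$ in a main cell, and for $H_0$ in any cell,*
$$n_\iota|\mathcal L|\le C\mu^2h^{-2}\hbar^{-2\delta}|\iota|.$$

*Proof.* (i) By (4.1), only bounded $I_1$ remain. The sum over $I_2$ is at most $CP_K(\phi)$, with $K=\hbar/\eta\le\hbar^{-1}$. By positivity, we may extend the sum over $m$ to $\mathbb Z$ with a smooth cutoff. Lemma 4.1 bounds the integral in $u$ by
$$CK^{-1}\Big(\frac\nu\hbar+\sum_{k\ge1}e^{-k/K}\nu_k\Big)\le\frac{C\nu}{K\hbar}.$$

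(ii) Take $d=\hbar$ and $\beta=\delta$. For each $u$, the part of (4.2) not covered by $b_d$ has $O(1)$ terms. Hence
$$|\mathcal S|\le C\nu+C\sum_kk^{-1}\nu_k(\lambda_k/\hbar)^\delta\le C\gamma^{-1}\hbar^{-\delta}.$$
Multiply by $n_\iota\nu^3$ and use $\nu\ge\hbar^\delta$. ∎

### 4.3. Removing the perturbation

Put $\kappa'=\mu^{-3/2}\hbar^{-1}$, so that $\kappa h^{-3}=\mu^2h^{-2}(1+\kappa')$.

**Proposition 4.3.** *Let $\kappa'\le\hbar^{-2\delta}$ and $\gamma\ge\hbar^{2\delta}$. Then the cell is main, and for $q$ as in Proposition 3.4,*
$$n_\iota\big|\mathcal L(H,q)-\mathcal L(H_0,\psi_\iota)\big|\le C\kappa h^{-3}|\iota|.$$

*Proof.* We have $\mu\ge\hbar^{-0.66}$, so the cell is main and $\nu^5\le\hbar^{2\delta}$. By Corollary 4.2(ii), the difference $q-\psi_\iota$ gives an allowed error. So we may take the same amplitude $b$ in the two sums (4.2).

Put
$$L=\min(\mu^2\gamma^2\hbar,\ \hbar^{-1})\ge\hbar^{-1/4},\qquad d=L\hbar.$$
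Then $\phi-\phi_0=O(1/L)$ with all derivatives in $(u,I)$, and $\varepsilon^2\ll d$. Form $b_d$ with $D'=D_0$.

*The two windows.* For $m\ge0$, the difference $b-b_d$ is supported where $|I|\le d$ or $|D_0|\le d$. For each $u$, these are two windows of $O(L)$ consecutive values of $m$. On them we use
$$|\operatorname{saw}\phi-\operatorname{saw}\phi_0|\le C/L+CP_L(\phi_0).$$
Majorize each window by a smooth one. Since $\phi_0$ is linear in $m$, estimate (4.3) applies with $\lambda=d$. The contribution is at most
$$C\nu+CL^{-1}\sum_{k\ge1}e^{-k/L}\nu_k\le C\Big(\nu+\frac{\log L}{L\gamma}\Big)\le C\nu.$$

*The rest.* On $\operatorname{supp}b_d$ we expand both sawtooth functions in Fourier series. For $k\le L$, the difference $e^{2\pi ik\phi}-e^{2\pi ik\phi_0}$ is $(k/L)e^{2\pi ik\phi_0}$ times a uniformly smooth function. For $k>L$ we estimate the two terms separately. Lemma 4.1 with $\beta=\frac14$ bounds the total by
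$$C\sum_{k\ge1}\frac{\nu_k}k\min\Big(1,\frac kL\Big)\Big(\frac Lk\Big)^{1/8}(\gamma\hbar L^3)^{-1/8}\le C\Big(\nu+\frac{L^{-7/8}}\gamma\Big)(\gamma\hbar L^3)^{-1/8}.$$
Here $L^{-7/8}/\gamma\le\nu$ and $(\gamma\hbar L^3)^{-1}\le\gamma^{-7}\kappa'^4+1$.

So the two sums (4.2) differ by $O\big(\nu(1+\gamma^{-7/8}\kappa'^{1/2})\big)$. Multiplying by $n_\iota\nu^3$ gives
$$C\mu^2h^{-2}|\iota|\,\gamma\,(1+\gamma^{-7/8}\kappa'^{1/2})\le C\kappa h^{-3}|\iota|.\qquad∎$$

### 4.4. Proof of Theorem 0.1

We must prove (1.1). First, we have the pointwise bound
$$|\omega(A_x)(x,x)|\le C(\mu\gamma h^{-3}+\mu^2h^{-2}).\tag{4.4}$$
To see this, fix $m$. The sum over $n\ge0$ is $1_{\phi\ge0}\operatorname{saw}\phi+O(\langle\phi\rangle^{-2})$, where $\phi\le C/\hbar$ decreases with $m$ in steps $f_1/f_2$. The sawtooth has mean zero and bounded variation on each period, so the sum over $m$ is $O(\hbar^{-1}+\gamma^{-1})$. Multiplying by the density $O(\mu^2h^{-2}\gamma)$ gives (4.4).

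If $\mu$ is bounded, (1.1) follows from (4.4) and from (1.2) with $T=T_0$. Now let $\mu$ be large. By (4.4), the function $\psi_*$ contributes $O(\mu^2h^{-2})$ to the second term of (1.1). The cells contribute the terms (3.1).

*Weak field: $\hbar\le\mu^{-30}$.* Here $\kappa'\ge\hbar^{-2\delta}$. Proposition 3.2 bounds the first term of (1.1), and Corollary 4.2(ii) bounds the second.

*Strong field: $\hbar\ge\mu^{-30}$.* By Corollary 4.2(i), the error in Proposition 3.4 is at most
$$Ch^{-3}\gamma J|\iota|\,(T_1^{-1}+\mu\hbar)+C\mu^2h^{-2}|\iota|.$$
By (2.2) and $\gamma J\le C$, these errors sum to $O(\kappa h^{-3})$. Together with Proposition 3.1, this shows that the left side of (1.1) equals
$$\sum_{\rm main}n_\iota\mathcal L(H,q)-\sum_{\rm all}n_\iota\mathcal L(H_0,\psi_\iota)+O(\kappa h^{-3}).$$

If $\kappa'\ge\hbar^{-2\delta}$, Corollary 4.2(ii) bounds both sums by $C\kappa h^{-3}$. Otherwise, it bounds the contribution of the cells with $\gamma\le\hbar^{2\delta}$, since their total volume is $O(\hbar^{2\delta})$. Proposition 4.3 covers all the other cells. This proves (1.1), and hence Theorem 0.1. ∎
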